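\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\quad}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

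\begin{document}

\title[Integrable Euler flows with positive entropy]{Integrable stationary Euler flows\\ with positive topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth stationary Euler flow, in a bounded domain of $\RR^3$ with analytic boundary, that has a horseshoe although its velocity and vorticity are linearly independent almost everywhere. Almost every point lies on an invariant torus of the Bernoulli function. Thus the alternative between integrable flows and flows parallel to their vorticity, which Arnold's structure theorem establishes in the analytic class, does not confine chaos to the second case in the smooth class. The flow is a perturbation of a harmonic field with a mirror symmetry. Its Bernoulli function is a rapidly decaying function of the period of the streamlines, which makes the vorticity flat on the fractal set where the period is infinite. A regularity theorem shows that the period is analytic on a cross-section of the complement, and this gives nondegeneracy almost everywhere.
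\end{abstract}

\maketitle

\section{Introduction}

A steady ideal fluid in a bounded domain $\Omega\subset\RR^3$ is described by the Euler equations
\begin{equation}\label{eq:euler}
 u\times\curl u=\nabla B,\qquad \Div u=0\quad\text{in }\Omega,
 \qquad u\cdot n=0\quad\text{on }\partial\Omega,
\end{equation}
where $B=p+\frac12|u|^2$ is the Bernoulli function. Arnold's structure theorem \cite{Arnold,AK} concerns solutions that are real analytic in a domain with analytic boundary. If the velocity and the vorticity are not everywhere collinear, then the complement of an analytic set splits into finitely many cells, each fibered by invariant tori or annuli. Such a flow has no horseshoe, since an analytic first integral of a flow with a horseshoe is constant~\cite{Moser73}. This led Arnold to look for complicated streamlines among the flows with $u\times\curl u\equiv0$. Chaotic flows of this kind are now known to be abundant; see \cite{BFP,EKP} and the references there.

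For smooth solutions, the regular level sets of $B$ that stay away from the boundary are still unions of invariant tori. The critical level sets are also well understood when $B$ is analytic~\cite{CV} or Morse--Bott~\cite{Cardona}. The question we address is whether the dynamical content of Arnold's theorem survives without such hypotheses: can a smooth stationary flow be chaotic if its velocity and vorticity are not collinear? The natural smooth counterpart of Arnold's assumption is that $u\times\curl u\ne0$ almost everywhere. For analytic flows the two conditions are equivalent.

We show that chaos is possible even under this assumption. By a \emph{horseshoe} we mean a locally maximal hyperbolic set of a surface map, or of a Poincar\'e return map of a flow, on which the map is conjugate to the full shift on two symbols.

\begin{theorem}\label{thm:main}
There are a bounded domain $\Omega\subset\RR^3$ with analytic boundary and a solution $u,B\in C^\infty(\overline\Omega)$ of~\eqref{eq:euler} such that $u\times\curl u\ne0$ almost everywhere and the flow of $u$ has a horseshoe. In particular, the flow has positive topological entropy.
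\end{theorem}

The domain is a handlebody of genus two. Almost every point lies on a regular Bernoulli torus, and these tori form infinitely many cells that accumulate on the horseshoe; see Theorem~\ref{thm:precise}. The result is a hydrodynamical analogue of the smoothly integrable geodesic flows with positive entropy of Bolsinov and Taimanov~\cite{BT}. Here, however, the metric is Euclidean and cannot be adapted to the dynamics. Other differences between smooth and analytic steady states were found by Cieliebak and Volkov~\cite{CV}, for suitably chosen metrics, and by Elgindi and Huang~\cite{EH} in dimension two.

Equations~\eqref{eq:euler} also govern magnetohydrostatic equilibria, with plasma pressure $-B$. In that setting, the difficulty of reconciling a smooth nonconstant pressure with nonintegrable field lines goes back to Grad~\cite{Grad}. Our construction gives equilibria that have both, and whose current is confined to the interior.

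\begin{theorem}\label{thm:mhs}
On the same domain there are a divergence-free field $b\in C^\infty(\overline\Omega;\RR^3)$, tangent to the boundary, and a function $0\le P\in C^\infty(\overline\Omega)$ with $\curl b\times b=\nabla P$, such that $\nabla P\ne0$ almost everywhere and $b$ has a horseshoe. Both $P$ and $\curl b$ vanish to infinite order on $\partial\Omega$.
\end{theorem}

To our knowledge, no smooth solution of~\eqref{eq:euler} with a horseshoe and a nonconstant Bernoulli function was known in a connected Euclidean domain. Solutions with nonconstant $B$ and no continuous symmetry were first obtained by Lortz~\cite{Lortz}, who used a mirror symmetry to close all the streamlines. His method has been developed by Seth, Varholm and Wahl\'en~\cite{SVW} and by Drivas, Elgindi and Ginsberg~\cite{DEG}, and we use his ansatz for the vorticity. Examples without mirror symmetry have appeared very recently \cite{GLT,Landreman,EPP,NWW}. In all these works, either the streamlines are periodic or the domain is foliated by invariant surfaces away from an axis. Pressure differences between regions that need not be foliated were obtained in \cite{BL,ELP}, but there the pressure is piecewise constant and the field is only piecewise smooth.

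Our flows have a mirror symmetry and stagnation points. Stagnation points are unavoidable when the boundary has genus two. We do not know whether there are examples without them, or examples in a solid torus.

\subsection{Strategy of the proof}
Suppose that reflection in a plane $\Pi$ reverses the flow of a vector field $v$. A streamline that crosses $\Pi$ twice is then closed. Let $2T$ be its period and let $\tau$ be the time elapsed since a crossing. Lortz observed that, for any function $h$, the equation
\begin{equation}\label{eq:lortz}
 \curl v=\nabla h(T)\times\nabla\tau
\end{equation}
implies the Euler equation with $B=h(T)$. We need to solve it when some streamlines never return to $\Pi$. They form a fractal set that depends on the unknown, and $T$ blows up on it. The proof consists of two analytic arguments and a geometric construction.

\subsubsection*{First idea: A vorticity that is flat on the nonreturning set}
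Near a point with half-period $T$, the functions $T$ and $\tau$ are regular on a ball of radius $e^{-CT}$, with derivatives of size at most $e^{CT}$. If $h$ decays faster than any exponential, the right-hand side of~\eqref{eq:lortz} therefore extends by zero across the nonreturning set, whatever its geometry. This turns~\eqref{eq:lortz} into a fixed-point equation on all of $\Omega$, which is contractive in a low norm. The estimates are proved in Section~\ref{sec:period}.

\subsubsection*{Second idea: Analyticity of the period}
The fixed point initially has only finitely many derivatives, and its period could be constant on a set of positive measure. We resolve both issues by writing the equation near a closed streamline in Lagrangian coordinates. There it loses no derivatives, and a change of labels enters only through the initial condition. The analytic implicit function theorem then shows that $T$ is analytic on the cross-section (Proposition~\ref{prop:analytic}). Since $T$ blows up at the boundary of each component of its domain, its gradient is nonzero almost everywhere. This is done in Section~\ref{sec:existence}.

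\subsubsection*{The choice of the domain}
It remains to find a harmonic field whose nonreturning set contains a horseshoe, contains the boundary, and has measure zero, in a way that persists under perturbations. We take a tube shaped like a figure eight, with the mirror passing through the crossing. A slow deformation of the cross-section lets us approximate any area-preserving map of the disk by the transit map along one loop. At the crossing, the particles in a fixed circular segment go around the loop again, while the others cross the mirror. We choose the map so that the only interior orbits that stay in this segment form a horseshoe. Section~\ref{sec:domain} contains this construction.

\section{The period function and a flat vorticity law}\label{sec:period}

In this section and the next, $e$ is a unit vector, $m(x):=x\cdot e$, and $R$ is the reflection in the plane $\Pi:=\{m=0\}$. The bounded smooth domain $\Omega$ satisfies $R\Omega=\Omega$. We fix $\alpha=1/2$ and write $\|\cdot\|_k$ for the norm of $C^{k,\alpha}(\overline\Omega)$, chosen to be nondecreasing in $k$.

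\subsection{Reversible fields}
A vector field is \emph{reversible} if $v\circ R=-Rv$. We denote by $\cX_k$ the space of reversible, divergence-free fields of class $C^{k,\alpha}(\overline\Omega)$ that are tangent to $\partial\Omega$. A field is \emph{harmonic} if it is divergence free, curl free and tangent to $\partial\Omega$.

Let $v$ be a reversible $C^2$ field tangent to $\partial\Omega$, with flow $\Phi_t$. On $\Pi$ the field is parallel to $e$, so nonconstant orbits can meet $\Pi$ only transversally. The \emph{returning set} $U_v\subset\overline\Omega$ is the union of the nonconstant orbits that meet $\Pi$ at two different times.

If $\Phi_a(x)\in\Pi$, then $\Phi_{a+t}(x)=R\Phi_{a-t}(x)$ for all $t$. Hence the crossing times of a point $x\in U_v$ form a discrete set that is symmetric about each of its elements. It is therefore a progression
\[
 -\tau_v(x)+T_v(x)\ZZ,\qquad T_v(x)>0.
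\]
The orbit is closed, has minimal period $2T_v(x)$, and crosses $\Pi$ once in each direction. By transversality, $U_v$ is relatively open, $T_v$ is $C^2$ on it, and $\tau_v$ has local $C^2$ branches that differ by integer multiples of $T_v$. Moreover,
\begin{equation}\label{eq:identities}
 v\cdot\nabla T_v=0,\qquad v\cdot\nabla\tau_v=1,\qquad
 T_v\circ R=T_v,\qquad \tau_v\circ R=-\tau_v \mod T_v.
\end{equation}
We set $T_v=\infty$ outside $U_v$.

We call $v$ \emph{admissible} if $U_v\cap\partial\Omega=\emptyset$ and every orbit in $U_v$ has diameter at least one. On such an orbit the speed is at least $1/T_v$ somewhere. By Gronwall's inequality,
\begin{equation}\label{eq:speed}
 T_v\ge\|v\|_{L^\infty}^{-1},\qquad
 |v|\ge T_v^{-1}\exp\bigl(-\|Dv\|_{L^\infty}T_v\bigr)
 \qquad\text{on }U_v.
\end{equation}

\begin{lemma}\label{lem:period}
The map $(v,x)\mapsto T_v(x)\in(0,\infty]$ is continuous for $x\in\overline\Omega$ and admissible $v$, with the $C^1$ topology. Furthermore, given $k\ge2$ and $M>0$, there is $C=C(\Omega,k,M)$ with the following property. Let $v\in\cX_k$ be admissible, with
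\begin{equation}\label{eq:M}
 \|v\|_{\max\{2,k-1\}}\le M.
\end{equation}
For $x\in U_v$, put $E(x):=e^{C(1+T_v(x))}$, and let $O_x$ be the ball of center $x$ and radius $1/E(x)$.
\begin{enumerate}
\item The ball $O_x$ is contained in $U_v$, and $|T_v-T_v(x)|\le1$ on it. For a suitable branch of $\tau_v$,
\[
 \|T_v\|_{C^{k,\alpha}(O_x)}+\|\tau_v\|_{C^{k,\alpha}(O_x)}
 \le E(x)(1+\|v\|_k).
\]
\item The derivatives $\dot T,\dot\tau$ of these functions with respect to $v$, in a direction $\dot v\in\cX_2$, satisfy
\[
 \|\dot T\|_{C^{1,\alpha}(O_x)}+\|\dot\tau\|_{C^{1,\alpha}(O_x)}
 \le E(x)\|\dot v\|_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v_j,x_j)\to(v,x)$. If $x\in U_v$, transversality gives $T_{v_j}(x_j)\to T_v(x)$. Conversely, suppose that $T_{v_j}(x_j)$ is bounded along a subsequence. Then the orbit of $x$ has diameter at least one and, by~\eqref{eq:speed}, meets $\Pi$ at two different times. Thus $x\in U_v$, which proves continuity.

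For the estimates, extend the fields to $\RR^3$ by a linear operator that is bounded in all the H\"older norms. Differentiating $\partial_t\Phi_t=v\circ\Phi_t$ and using Gronwall's inequality, we find that for $|t|\le T$ the map $(t,x)\mapsto\Phi_t(x)$ has derivatives of order less than $k$ bounded by $e^{C(1+T)}$ in $C^\alpha$. The derivatives of order $k$ are bounded in $C^\alpha$ by $e^{C(1+T)}(1+\|v\|_k)$, because $D^kv$ enters their equation linearly.

Let $t_0\le0<t_1$ be consecutive crossing times of $x$. By~\eqref{eq:speed}, the time derivative of $m(\Phi_t(x))$ at $t_0$ and $t_1$ has modulus at least $e^{-C(1+T_v(x))}$. After enlarging $C$, the implicit function theorem gives solutions $t_i(x')$ of
\begin{equation}\label{eq:crossing}
 m\bigl(\Phi_{t_i(x')}(x')\bigr)=0,\qquad x'\in O_x,
\end{equation}
with $|t_i(x')-t_i|\le\frac13\min\{1,T_v(x)\}$ and with transversal crossings. Differentiating~\eqref{eq:crossing} shows that they obey the bound in~(i), since the derivatives of $\Phi$ of order $k$ again appear linearly. It follows that $O_x\cap\overline\Omega\subset U_v\subset\Omega$, and so $O_x\subset U_v$. The difference $t_1(x')-t_0(x')$ is an integer multiple of $T_v(x')$, and equals it by continuity. Taking $\tau_v(x')=-t_0(x')$ proves~(i).

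Finally, the variation of the flow solves
\[
 \partial_t\dot\Phi=(Dv\circ\Phi)\dot\Phi+\dot v\circ\Phi,\qquad \dot\Phi|_{t=0}=0.
\]
Since $Dv$ is bounded in $C^{1,\alpha}$, the $C^{1,\alpha}$ norm of $\dot\Phi$ is at most $e^{C(1+T)}\|\dot v\|_1$. Differentiating~\eqref{eq:crossing} with respect to $v$ gives $\dot t_i=-(e\cdot\dot\Phi)/(e\cdot v\circ\Phi)$, evaluated at $t=t_i$. This proves~(ii).
\end{proof}

\subsection{The vorticity operator}
We call $h\in C^\infty(0,\infty)$ a \emph{profile} if all the seminorms
\[
 [h]_{j,C}:=\sup_{t>0}\,\max_{0\le i\le j}\,e^{Ct}|h^{(i)}(t)|
\]
are finite. For an admissible field $v$, define
\begin{equation}\label{eq:omega}
 B_h(v):=h(T_v),\qquad \omega_h(v):=h'(T_v)\,\nabla T_v\times\nabla\tau_v
 \qquad\text{on }U_v,
\end{equation}
and extend both by zero to $\RR^3$. The second expression does not depend on the branch of $\tau_v$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega;\RR^3)$ onto the divergence-free fields tangent to the boundary. It subtracts the gradient of the solution of a Neumann problem, so it preserves the curl and is bounded on $C^{k,\alpha}(\overline\Omega)$ for $k\ge1$. We set
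\[
 \cL_h(v):=\mathbb P\bigl[\curl(-\Delta)^{-1}\omega_h(v)\bigr],
\]
where $(-\Delta)^{-1}$ is the Newtonian potential in $\RR^3$. This operator is linear in $h$.

\begin{proposition}\label{prop:flat}
Let $h$ be a profile, let $k\ge2$, and let $v\in\cX_k$ be admissible and satisfy~\eqref{eq:M}. Then $B_h(v)\in C^{k,\alpha}(\RR^3)$ and $\omega_h(v)\in C^{k-1,\alpha}(\RR^3)$, and their derivatives up to these orders vanish outside $U_v$. Moreover, $\cL_h(v)\in\cX_k$,
\begin{equation}\label{eq:force}
 v\times\omega_h(v)=\nabla B_h(v),\qquad \curl\cL_h(v)=\omega_h(v),
\end{equation}
and, with $C=C(\Omega,k,M)$,
\begin{equation}\label{eq:tame}
 \|\cL_h(v)\|_k\le C[h]_{k+1,C}(1+\|v\|_k).
\end{equation}
If the segment joining $v,\tilde v\in\cX_2$ consists of admissible fields with $\|\cdot\|_2\le M$, then
\begin{equation}\label{eq:lip}
 \|\cL_h(v)-\cL_h(\tilde v)\|_1\le C[h]_{3,C}\|v-\tilde v\|_1,
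 \qquad C=C(\Omega,M).
\end{equation}
\end{proposition}

\begin{proof}
\step{1. Extension by zero.}
By Lemma~\ref{lem:period}(i), for a larger constant $C$,
\[
 \|B_h(v)\|_{C^{k,\alpha}(O_x)}+\|\omega_h(v)\|_{C^{k-1,\alpha}(O_x)}\le AE(x)^{-2},
 \qquad A:=C[h]_{k+1,C}(1+\|v\|_k).
\]
We extend the derivatives across the complement of $U_v$ as in the last step of \cite[proof of Theorem~2.1]{EF}. Let $f$ be any of the derivatives controlled above, extended by zero. Since $1/E(x)\le\dist(x,\RR^3\setminus U_v)$, we have
\[
 |f(x)|\le A\dist(x,\RR^3\setminus U_v)^2.
\]
Thus $f$ is continuous, and is differentiable with zero differential at every point outside $U_v$. By induction on the order, the extended derivatives are the derivatives of the extensions.

To bound the H\"older quotient at two points $x,x'$, use the local estimate if $x'\in O_x$ or $x\in O_{x'}$. Otherwise $|x-x'|\ge\max\{1/E(x),1/E(x')\}$, with $E=\infty$ outside $U_v$, and the bound $|f|\le AE^{-2}$ suffices. Hence the global norms are at most $CA$.

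By~\eqref{eq:identities}, the field $\omega=\omega_h(v)$ satisfies $\Div\omega=0$, $\omega\circ R=R\omega$ and $v\times\omega=\nabla B_h(v)$ on $U_v$. These identities hold trivially on the complement. Therefore $\cL_h(v)$ is reversible and has curl $\omega$. Schauder estimates give~\eqref{eq:tame}.

\step{2. The Lipschitz bound.}
Put $v_\lambda=v+\lambda(\tilde v-v)$. On $U_{v_\lambda}$, the derivative of $\omega_h(v_\lambda)$ with respect to $\lambda$ is
\[
 \dot\omega_\lambda=h''(T)\dot T\,\nabla T\times\nabla\tau
 +h'(T)\bigl(\nabla\dot T\times\nabla\tau+\nabla T\times\nabla\dot\tau\bigr).
\]
By Lemma~\ref{lem:period}(ii) and the argument of the first step, its zero extension has $C^\alpha(\RR^3)$ norm at most $C[h]_{3,C}\|v-\tilde v\|_1$. For fixed $x$, the function $\lambda\mapsto\omega_h(v_\lambda)(x)$ is continuous, by the continuity of $T$ and the decay of $h$. It has a bounded derivative on the open set $\{\lambda:x\in U_{v_\lambda}\}$ and vanishes elsewhere. Consequently,
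\[
 \omega_h(\tilde v)-\omega_h(v)=\int_0^1\dot\omega_\lambda\dd\lambda,
\]
and~\eqref{eq:lip} follows.
\end{proof}

\section{Existence and regularity near a harmonic field}\label{sec:existence}

We now solve~\eqref{eq:lortz} near any harmonic field that is robustly admissible. Nothing is assumed about the dynamics on the nonreturning set.

\begin{theorem}\label{thm:general}
Let $u_0$ be a reversible harmonic field and let $\rho>0$. Suppose that every field in
\[
 \cK:=\{v\in\cX_2:\|v-u_0\|_2\le\rho\}
\]
is admissible. Then there is a solution $u,B\in C^\infty(\overline\Omega)$ of~\eqref{eq:euler} with $u\in\cK$ and the following properties:
\begin{enumerate}
\item $B$ and $\curl u$ vanish to infinite order on $\overline\Omega\setminus U_u$. On $U_u$ the function $B$ has a strict sign, which can be prescribed.
\item Almost every point of $U_u$ lies on a regular level set of $B$. The components of these level sets are invariant tori foliated by closed streamlines.
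\end{enumerate}
\end{theorem}

We keep these hypotheses for the rest of the section.

\subsection{Analyticity of the period}
The smallness condition in the next proposition involves only three derivatives of $h$. This is what allows a single profile to give regularity of every order. The proof uses the device of introducing a parameter through an invariance of the equation, as in~\cite{Angenent}.

\begin{proposition}\label{prop:analytic}
There are numbers $\delta_n>0$, depending only on $\Omega$ and $\cK$, with the following property. Let $h$ be a real-analytic profile such that
\begin{equation}\label{eq:delta}
 \max_{0\le i\le3}|h^{(i)}(t)|\le\delta_n
 \qquad\text{whenever }n\ge1,\ t>0,\ |t-n|\le2.
\end{equation}
If $u\in\cK$ and $\curl u=\omega_h(u)$, then $u\in C^\infty(U_u)$, and $T_u$ is real analytic on
\[
 \Pi_+:=\{y\in\Pi\cap U_u:u(y)\cdot e>0\}.
\]
\end{proposition}

\begin{proof}
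Write $T=T_u$, fix $y_0\in\Pi_+$, and choose the integer $n$ with $n-1<T(y_0)\le n$. The constants $C_n$ below depend only on $n$, $\Omega$ and $\cK$.

\step{1. Lagrangian coordinates.}
By Lemma~\ref{lem:period}, there is a closed disk $D\subset\Pi_+$, centered at $y_0$ and with radius $r_n$ depending only on $n,\Omega,\cK$, on which $|T-n|\le2$ and $\|T\|_{C^{2,\alpha}}\le C_n$. On $\cM:=D\times(\RR/2\ZZ)$, define
\begin{equation}\label{eq:X}
 X(y,s):=\Phi_{sT(y)}(y).
\end{equation}
Each orbit in $U_u$ meets $\Pi_+$ exactly once, so $X$ is injective. Since the flow preserves volume, $|\det DX|=T(y)\,u(y)\cdot e\ge1/C_n$. Thus $X$ is an embedding, and $\|X\|_{C^{2,\alpha}}\le C_n$. The pair $(X,T)$ belongs to the Banach space
\[
 \mathcal E:=\bigl\{(Z,\theta)\in C^{1,\alpha}(\cM;\RR^3)\times C^{1,\alpha}(D):
 Z(y,-s)=RZ(y,s)\bigr\}.
\]
In these coordinates $\tau_u=sT$, and so $\curl u=Th'(T)\nabla T\times\nabla s$.

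\step{2. The field induced by the tube.}
If $(Z,\theta)\in\mathcal E$ is close to $(X,T)$, then $Z$ is an embedding, and we can regard $\theta$ and $s$ as functions on $Z(\cM)$. Let $\widehat w$ be the weak solution of
\[
 -\Delta\widehat w=\curl\bigl(\theta h'(\theta)\nabla\theta\times\nabla s\bigr)
 \quad\text{in }Z(\cM),\qquad \widehat w=0\quad\text{on }\partial Z(\cM),
\]
and put $\cW(Z,\theta):=\widehat w\circ Z$. On $\cM$, the function $w=\cW(Z,\theta)$ solves
\begin{equation}\label{eq:pullback}
 \partial_i(a^{ij}\partial_jw)=\partial_iF^i,\qquad
 (a^{ij})=|\det DZ|\,(DZ^{\mathsf T}DZ)^{-1}.
\end{equation}
Here $F^i$ is $\theta h'(\theta)$ times an expression that is linear in $D\theta$ and rational in $DZ$. Both $a^{ij}$ and $F^i$ are analytic maps from a neighborhood of $(X,T)$ into $C^\alpha(\cM)$.

By the $C^{1,\alpha}$ theory for equations in divergence form \cite[Section~8.11]{GT}, and since operator inversion is analytic, $\cW$ is analytic with values in $C^{1,\alpha}(\cM;\RR^3)$. Writing $w_0:=\cW(X,T)$, condition~\eqref{eq:delta} gives
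\begin{equation}\label{eq:Wsmall}
 \|w_0\|_{C^{1,\alpha}}+\|D\cW(X,T)\|\le C_n\delta_n.
\end{equation}
By uniqueness, the values of $\cW$ satisfy
\begin{equation}\label{eq:parity}
 w(y,-s)=-Rw(y,s).
\end{equation}

Since $-\Delta u=\curl\curl u$, the reversible field $f:=u-w_0\circ X^{-1}$ has harmonic components in the interior of $X(\cM)$. Let $D'$ be the concentric closed disk of radius $r_n/2$, and set $\cM':=D'\times(\RR/2\ZZ)$. The distance from $X(\cM')$ to $\partial X(\cM)$ is at least $1/C_n$. Hence $f$ is analytic near $X(\cM')$, where
\begin{equation}\label{eq:f}
 \|f\|_{C^3}\le C_n,\qquad |Df-Du|\le C_n\delta_n.
\end{equation}
From now on the field $f$ is kept fixed.

\step{3. A shooting problem.}
Take $w\in C^{1,\alpha}(\cM;\RR^3)$ close to $w_0$ and satisfying~\eqref{eq:parity}, and take $\kappa\in C^{1,\alpha}(D';\Pi)$ close to the identity. We look for $\gamma\in C^{1,\alpha}(D'\times[0,1];\RR^3)$ and $\vartheta\in C^{1,\alpha}(D')$ such that
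\begin{equation}\label{eq:shooting}
 \gamma(y,s)=\kappa(y)+\vartheta(y)\int_0^s(f\circ\gamma+w)(y,s')\dd s',
 \qquad e\cdot\gamma(y,1)=0.
\end{equation}
This is an analytic equation, solved by $(X,T)$ when $(w,\kappa)=(w_0,\mathrm{id})$. The linearization of the first equation in $\gamma$ is a Volterra operator whose inverse has norm at most $C_n$. Its solution for a variation $\dot\vartheta$ is $\dot\vartheta(y)\xi(y,s)$, where
\[
 \partial_s\xi=T\,Df(X)\xi+u(X),\qquad \xi(y,0)=0.
\]
With $Du$ in place of $Df$, the solution would be $s\,u(X)$. Thus~\eqref{eq:speed} and~\eqref{eq:f} give $|e\cdot\xi(y,1)|\ge1/C_n$ if $\delta_n$ is small. The full linearization is therefore invertible. The implicit function theorem gives an analytic, locally unique solution map
\[
 (\gamma,\vartheta)=\cS(w,\kappa),\qquad \|D\cS(w_0,\mathrm{id})\|\le C_n.
\]
Since $\gamma$ lies on $\Pi$ for $s=0,1$, the rule $\gamma(y,-s)=R\gamma(y,s)$ extends it continuously to $\cM'$. By~\eqref{eq:parity} and the reversibility of $f$, the extension solves the same differential equation. In particular, it belongs to $C^{1,\alpha}(\cM')$, and we regard $\cS$ as taking values there.

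\step{4. Changing the labels.}
Choose cutoffs $\eta,\zeta$ supported in the interior of $D'$, with $\zeta=1$ near $y_0$ and $\eta=1$ on the support of $\zeta$. For small $a\in\Pi$, the map $\kappa_a(y):=y+\zeta(y)a$ is a diffeomorphism of $D$ that preserves $D'$. Put
\[
 X_a(y,s):=X(\kappa_a(y),s),\qquad T_a:=T\circ\kappa_a.
\]
As $X$ and $T$ are $C^2$, the pair $(X_a,T_a)$ tends to $(X,T)$ in $\mathcal E$ when $a\to0$. It describes the same tube with the same vorticity, so
\[
 f\circ X_a+\cW(X_a,T_a)=u\circ X_a.
\]
Hence it solves~\eqref{eq:shooting} with $w=\cW(X_a,T_a)$ and $\kappa=\kappa_a$. It also coincides with $(X,T)$ where $\eta\ne1$. Consequently, it is a solution in $\mathcal E$ of
\begin{equation}\label{eq:param}
 (Z,\theta)=\eta\,\cS\bigl(\cW(Z,\theta),\kappa_a\bigr)+(1-\eta)(X,T).
\end{equation}
The right-hand side is analytic in $(Z,\theta,a)$. By~\eqref{eq:Wsmall}, its derivative in $(Z,\theta)$ at $(X,T,0)$ has norm at most $C_n\delta_n$. We fix $\delta_n$ so that this is less than one.

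By the implicit function theorem, including its uniqueness statement, $a\mapsto(X_a,T_a)\in\mathcal E$ is analytic near $0$. In particular, $T(y_0+a)=T_a(y_0)$ is analytic in $a$. Differentiating in $a$ also shows that $\partial_y^\beta X\in C^{1,\alpha}$, for every multi-index $\beta$, on a fixed open neighborhood $\mathcal O$ of $\{y_0\}\times(\RR/2\ZZ)$.

\step{5. Derivatives along the streamlines.}
The function $w=u\circ X$ solves~\eqref{eq:pullback} in $\mathcal O$, with $(Z,\theta)=(X,T)$. Suppose that $\partial_y^\beta X\in C^{k,\alpha}_{\mathrm{loc}}(\mathcal O)$ for all $\beta$ and some $k\ge1$. Then all the $y$-derivatives of $a^{ij}$ and $F^i$ are in $C^{k-1,\alpha}_{\mathrm{loc}}$. Interior Schauder estimates, applied to successive difference quotients in $y$, give $\partial_y^\beta w\in C^{k,\alpha}_{\mathrm{loc}}$ for all $\beta$. Since $\partial_sX=Tw$, it follows that $\partial_y^\beta X\in C^{k+1,\alpha}_{\mathrm{loc}}$ for all $\beta$. By induction, $X$ is smooth in $\mathcal O$, and so is $u$ in $X(\mathcal O)$. Every orbit in $U_u$ passes through $\Pi_+$, so the proof is complete.
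\end{proof}

\subsection{The fixed point and its smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\step{The profile.}
Let $\epsilon$ be a positive, continuous, nonincreasing function on $[0,\infty)$. Summing translates of a bump function with small coefficients, we obtain a positive function $g\in C^\infty(\RR)$ with
\[
 |g^{(i)}(t)|<\epsilon(t)e^{-t^2},\qquad t\ge0,\quad 0\le i\le t+2.
\]
By Whitney's theorem~\cite{Whitney}, a smooth function can be approximated by an analytic one, on each of the intervals $[j,j+1]$ simultaneously, with an accuracy and to an order prescribed for each $j$. We can therefore take $g$ analytic. Then
\[
 h(t):=\pm\int_t^\infty g(s)\dd s
\]
is an analytic profile of either sign, $h'$ does not vanish, and $|h^{(i)}(t)|\le\epsilon(t)e^{-t^2}$ for $i\le3$. In view of~\eqref{eq:tame} and~\eqref{eq:lip}, we can choose $\epsilon$ so that~\eqref{eq:delta} holds and
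\[
 \|\cL_h(v)\|_2\le\rho/2,\qquad
 \|\cL_h(v)-\cL_h(\tilde v)\|_1\le\tfrac12\|v-\tilde v\|_1,
 \qquad v,\tilde v\in\cK.
\]

\step{Existence.}
The set $\cK$ is complete for $\|\cdot\|_1$. The contraction principle gives $u\in\cK$ with
\[
 u=u_0+\cL_h(u),\qquad \|u-u_0\|_2\le\rho/2.
\]
By~\eqref{eq:force}, $\curl u=\omega_h(u)$, and $u$ solves~\eqref{eq:euler} with $B=B_h(u)$. By Proposition~\ref{prop:analytic}, it is smooth in $U_u$.

\step{Smoothness on $\overline\Omega$.}
Suppose that $u\in\cX_{k-1}$ for some $k\ge3$. Let $\chi$ be a smooth function equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$, and put $h_n(t):=\chi(t-n)h(t)$. Each seminorm of $h_n$ tends to zero as $n\to\infty$. The field $\omega_{h-h_n}(u)$ is supported in the compact subset $\{T_u\le n+1\}$ of $U_u$, so it is smooth. Hence
\[
 u_n:=u-\cL_{h_n}(u)=u_0+\cL_{h-h_n}(u)\in C^\infty(\overline\Omega).
\]
Consider the map $\mathcal F_n(v):=u_n+\cL_{h_n}(v)$ on the set
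\[
 \cK_n:=\{v\in\cX_k:\|v-u\|_{k-1}\le\rho/2,\ \|v\|_k\le2\|u_n\|_k+1\}\subset\cK.
\]
On this set, \eqref{eq:M} holds with $M$ independent of $n$. For large $n$, estimate~\eqref{eq:tame} at orders $k-1$ and $k$ therefore shows that $u_n\in\cK_n$ and that
\[
 \|\mathcal F_n(v)-u\|_{k-1}\le\rho/2,\qquad
 \|\mathcal F_n(v)\|_k\le\|u_n\|_k+\tfrac12(1+\|v\|_k),\qquad v\in\cK_n.
\]
Thus $\mathcal F_n$ maps $\cK_n$ into itself. By~\eqref{eq:lip}, we also have $\|\mathcal F_n(v)-u\|_1\le\frac12\|v-u\|_1$ for large $n$. Fix one such $n$. The iterates of $u_n$ are bounded in $\cX_k$ and converge to $u$ in $\cX_1$, so $u\in\cX_k$. By induction $u\in C^\infty(\overline\Omega)$, and Proposition~\ref{prop:flat} gives~(i).

\step{Nondegeneracy.}
A boundary point of a component of $\Pi_+$ cannot belong to $U_u$, because $u\cdot e\ne0$ on $\Pi\cap U_u$. By Lemma~\ref{lem:period}, $T_u$ tends to infinity at such points. Hence $T_u$ is a nonconstant analytic function on each component, and its gradient is nonzero almost everywhere in $\Pi_+$. By Sard's theorem and the coarea formula, almost every point of $\Pi_+$ then lies on a regular level set of $T_u$. These level sets are compact, so their components are circles.

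Formula~\eqref{eq:X} defines a diffeomorphism from $\Pi_+\times(\RR/2\ZZ)$ onto $U_u$, in which $B=h(T_u(y))$. Since $h'$ does not vanish, this proves~(ii).
\end{proof}

\section{Integrable Euler flows with a horseshoe}\label{sec:domain}

We now construct a domain to which Theorem~\ref{thm:general} applies, and in which the nonreturning set has measure zero and contains a horseshoe. This yields the following detailed version of our results.

\begin{theorem}\label{thm:precise}
There are a handlebody $\Omega\subset\RR^3$ of genus two with analytic boundary, a solution $u,B\in C^\infty(\overline\Omega)$ of~\eqref{eq:euler}, and a compact invariant set $Z\subset\overline\Omega$ of measure zero with the following properties:
\begin{enumerate}
\item All streamlines outside $Z$ are closed. Almost every point lies on an invariant torus that is a component of a regular level set of $B$. In particular, $u\times\curl u\ne0$ almost everywhere.
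\item The set $Z$ contains $\partial\Omega$ and the suspension of a horseshoe.
\item $B$ and $\curl u$ vanish to infinite order on $Z$. Outside $Z$ the function $B$ has a strict sign, which can be prescribed.
\item The streamlines on the regular tori represent infinitely many classes in $H_1(\Omega;\ZZ)$, and the set $\{\nabla B\ne0\}$ has infinitely many components.
\end{enumerate}
\end{theorem}

Throughout this section, $\Sigma$ is the closed unit disk, with coordinates $Y=(Y_1,Y_2)$. Area-preserving maps are understood to preserve orientation as well.

\subsection{A model for the return map}
We use a relative form of Moser's theorem~\cite{Moser65}. Let $\gamma$ be a properly embedded smooth arc in a disk or an annulus, and let $\kappa$ be an orientation-preserving diffeomorphism such that each component of the complement of $\gamma$ has the same area as its image. Then some area-preserving diffeomorphism maps $\gamma$ onto $\kappa(\gamma)$, and it can be taken to be the identity near the boundary if $\kappa$ is. Indeed, by the condition on the areas, the difference of the two area forms has a primitive whose pullbacks to $\gamma$ and to the boundary vanish. In the second case, the primitive can be taken to vanish near the boundary. Moser's vector field is then tangent to these curves.

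\begin{lemma}\label{lem:model}
There are a smooth area-preserving diffeomorphism $G$ of $\Sigma$ and a number $d\in(-1,1)$ such that, with $K:=\Sigma\cap\{Y_1\ge d\}$ and $K^\circ:=\Sigma\cap\{Y_1>d\}$:
\begin{enumerate}
\item The restriction $G|_{\partial\Sigma}$ has exactly two fixed points, a hyperbolic sink $Y_+$ and a hyperbolic source $Y_-$. Both lie in $K^\circ$.
\item There is a closed arc $A\subset\partial\Sigma\cap K^\circ$ whose interior contains $G(A)$ and $G(\partial\Sigma\setminus K^\circ)$.
\item $G$ has a horseshoe $\Lambda\subset K^\circ\setminus\partial\Sigma$.
\item Every full orbit of $G$ that stays in $K$ is contained in $\Lambda$ or in $\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{The horseshoe and the boundary.}
For large $c$, the maximal invariant set in $Q=[-1,1]^2$ of the H\'enon map
\[
 F(Y_1,Y_2)=\bigl(Y_2,\ c(Y_2^2-\tfrac14)-Y_1\bigr)
\]
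is a horseshoe $\Lambda$ in the interior of $Q$; see~\cite{DN}. The set $Q\cup F(Q)$ lies in $\{Y_1\le1\}$. The corner $q=(1,1)$ is not in $F(Q)$, and $F(q)=(1,\frac34c-1)$ is not in $Q$.

The map $F$ is a rotation followed by a shear. Cutting off their Hamiltonians and rescaling, we obtain an area-preserving diffeomorphism supported in $\{|Y|<1/2\}$ that agrees with a small copy of $F$ near a small copy of $Q$. We keep the notation $F,Q,q,\Lambda$ for the rescaled objects. Compose this diffeomorphism with the time-one map of a Hamiltonian that is supported in $\{|Y|>3/4\}$ and equals $Y_2(1-|Y|^2)$ near $\partial\Sigma$. The resulting map $G_1$ has exactly two fixed points on the circle, namely $(\pm1,0)$. They are a hyperbolic sink and a hyperbolic source of $G_1|_{\partial\Sigma}$.

By preservation of area, both points are saddles of $G_1$. The local stable manifold of the sink and the local unstable manifold of the source lie in $\partial\Sigma$. A full orbit that remains close to $\partial\Sigma$ either stays near the source at all times or stays near the sink at all large times. In both cases it lies in $\partial\Sigma$. Thus $\partial\Sigma$ is a locally maximal invariant set.

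\step{Joining them by a wandering arc.}
Let $W$ be the horizontal segment that runs to the right from $q$ to a point $q'\in\partial\Sigma$. The point $q'$ is not fixed. The arc $G_1(W)$ leaves $F(q)$ vertically downwards. Both of its ends therefore lie in the component of $\operatorname{int}\Sigma\setminus(W\cup Q\cup F(Q))$ adjacent to $\partial\Sigma$. Join them inside this component to obtain an embedded arc $W'$ that agrees with $G_1(W)$ near its endpoints.

Both $G_1(W)$ and $W'$ connect the two boundary components of the annulus $\operatorname{int}\Sigma\setminus F(Q)$. They differ by a compactly supported diffeomorphism of this annulus, obtained from Dehn twists and an isotopy. Since neither arc separates the annulus, we can take this diffeomorphism $G_2$ to preserve area. The map $G:=G_2\circ G_1$ agrees with $G_1$ near $Q\cup\partial\Sigma$, and
\begin{equation}\label{eq:wander}
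 G(W)\cap(W\cup Q)=\emptyset.
\end{equation}

\step{The segment.}
Take a small open arc $I\subset\partial\Sigma$ around $(0,-1)$ with $G(\overline I)\cap\overline I=\emptyset$. Let $A$ be a closed arc that starts between $\overline I$ and $G(\overline I)$ and ends slightly beyond the sink. Its interior contains $G(A)$ and $G(\overline I)$. Set
\[
 K_0:=(\partial\Sigma\setminus I)\cup W\cup Q.
\]
By~\eqref{eq:wander}, an interior orbit that stays in $K_0$ never visits $W$, so it lies in $\Lambda$. By compactness, the full orbits in a sufficiently small closed neighborhood $K$ of $K_0$ stay close to $\Lambda\cup\partial\Sigma$. These two sets are disjoint, invariant and locally maximal, so~(iv) holds for $K$.

We can choose $K$ so that its relative boundary in $\Sigma$ is a single smooth arc, with endpoints in $I$ and transverse to the circle. An area-preserving diffeomorphism takes $K$ to the circular segment $\Sigma\cap\{Y_1\ge d\}$ of the same area. Conjugating $G$ by it completes the proof.
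\end{proof}

We need these properties in a form that is stable under perturbations. Fix small closed neighborhoods $N_0$ of $\Lambda$ and $N_\pm$ of $Y_\pm$ in $\Sigma$, and let $N$ be their union. For a sufficiently small $\varepsilon>0$, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $A\cup G(N)$ we have $Y_1\ge d+2\varepsilon$. If $Y,Y'\in\partial\Sigma$, $|Y'-G(Y)|\le\varepsilon$, and either $Y\in A$ or $Y_1\le d+\varepsilon$, then $Y'\in A$.
\item Let $P:N\to\Sigma$ be a $C^2$ map with $\|P-G\|_{C^1(N)}\le\varepsilon$. Its maximal invariant set in $N_0$ is a horseshoe of zero area. The points whose forward orbit stays in $N_+$, or stays in $N_-$, also form a set of zero area.
\item Let $(Y^j)_{j\in\ZZ}$ be a sequence in $\Sigma$ with $\dist(Y^j,K)\le\varepsilon$ and $|Y^{j+1}-G(Y^j)|\le\varepsilon$. Then either $Y^j\in N_0$ for all $j$, or one of the sets $N_\pm$ contains $Y^j$ for all large $j$.
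\end{enumerate}
Statement~(a) follows from~(ii) by continuity. For~(b), we use the structural stability of locally maximal hyperbolic sets~\cite{KH}, the fact that horseshoes of $C^2$ maps have zero area \cite[Theorem~4.11]{Bowen}, and the stable manifold theorem, after extending $P$ across $\partial\Sigma$.

To prove~(c), note that any limit of such sequences as $\varepsilon\to0$ is a full orbit in $K$. By~(iv), for small $\varepsilon$ the whole sequence is close to $\Lambda$, or the whole sequence is close to $\partial\Sigma$. In the second case its radial projection is a pseudo-orbit of $G|_{\partial\Sigma}$. It either stays near the source, or eventually enters a small neighborhood of the sink and remains there. We fix $\varepsilon$ from now on.

\subsection{Realization by potential flows}
In a slowly varying tube, the transverse part of a harmonic field is, to leading order, the potential flow induced by the motion of the cross-section. We show that such motions can approximate $G$. Potential flows are used to move planar domains in~\cite{GH}, and the decomposition of polynomials below is a standard argument in the spirit of~\cite{AL}.

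\begin{lemma}\label{lem:design}
There is a smooth family of area-preserving embeddings $g_\sigma:\Sigma\to\RR^2$, $\sigma\in[0,1]$, such that
\[
 g_0=\mathrm{id},\qquad g_1(\Sigma)=\Sigma,\qquad
 \|g_1-G\|_{C^1}\le\varepsilon/2,\qquad
 \partial_\sigma g_\sigma=(\nabla\chi_\sigma)\circ g_\sigma.
\]
Here $\chi_\sigma$ is harmonic on $\Sigma_\sigma:=g_\sigma(\Sigma)$, is jointly smooth in $(\sigma,Y)$, and vanishes for $\sigma$ near $0$ and $1$.
\end{lemma}

\begin{proof}
The area-preserving embeddings $Y\mapsto t^{-1}(G(tY)-G(0))+tG(0)$ join $DG(0)$ to $G$, and $\mathrm{SL}_2(\RR)$ is connected. Hence $G$ is the restriction of the time-one map of a time-dependent Hamiltonian on the plane. Approximating the Hamiltonian, we can approximate $G$ in $C^6(\Sigma)$ by a finite composition of flows of polynomial Hamiltonians.

The homogeneous polynomials of a given degree form an irreducible representation of $\mathrm{SL}_2(\RR)$. Therefore every polynomial is a finite sum of terms $H\circ S$, with $H$ a harmonic polynomial and $S\in\mathrm{SL}_2(\RR)$. The flow of $H\circ S$ is the conjugate by $S$ of the flow of $H$. Moreover, every element of $\mathrm{SL}_2(\RR)$ is a product of flows of harmonic quadratic Hamiltonians, since the symmetric traceless matrices generate its Lie algebra. By the Lie--Trotter formula, $G$ can thus be approximated in $C^6(\Sigma)$ by a finite composition $\widehat g$ of flows of harmonic polynomial Hamiltonians. The velocity of each of these flows is the gradient of a conjugate harmonic polynomial.

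It remains to restore the shape of the disk. In polar coordinates,
$\widehat g(\Sigma)=\{r^2\le1+\beta(\theta)\}$, where $\beta$ has mean zero and is small in $C^5$. The domains $\{r^2\le1+(1-t)\beta(\theta)\}$, $0\le t\le1$, have constant area. We can therefore find harmonic functions on them whose normal derivative is the normal velocity of the boundary. By Schauder estimates, their gradients are small in $C^2$. The flow of these gradients carries $\widehat g(\Sigma)$ onto $\Sigma$ and is $C^1$-close to the inclusion.

Finally, concatenate all these flows, reparametrizing time so that each is stationary near the ends of its interval.
\end{proof}

\subsection{The domain and its harmonic field}
From now on $e=(1,1,0)/\sqrt2$, and $L$ is a large parameter. All constants are independent of $L$.

We begin with a planar flow. Let $D_L\subset\RR^2$ be the set of points at distance less than one, in the maximum norm, from the figure eight
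\[
 \partial\bigl([0,4L]^2\bigr)\cup\partial\bigl([-4L,0]^2\bigr).
\]
Let $\Psi$ be the harmonic function on $D_L$ that equals $1$ on the two inner boundary components and $-1$ on the outer one. Put $\psi:=\Psi-\Psi(0)$. This function is even with respect to both diagonals, so the origin is a critical point.

Seen from any sequence of its points, $D_L$ converges along a subsequence to a straight strip, a strip with a right-angle bend, or the cross $\{\min(|x_1|,|x_2|)<1\}$. The function $\Psi$ converges to the unique bounded harmonic function with the corresponding boundary values. In the first two cases, the limit is the imaginary part of a conformal map onto a straight strip, and has no critical points. In the cross, the limit is odd in each variable, and has the same description in each quadrant. By Hopf's lemma, its only critical point is the origin. Since it is positive in the first quadrant and vanishes on the axes, its leading term there is $c_0x_1x_2$ with $c_0>0$.

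Consequently $\Psi(0)\to0$, and for large $L$ the set $\{|\psi|\le1/2\}$ is a band along the figure eight, at a uniform distance from $\partial D_L$. On it, all the derivatives of $\psi$ are uniformly bounded and
\[
 \nu:=|\nabla\psi|\ge c\min\{1,|(x_1,x_2)|\}.
\]
On the part of the horizontal channel with $L\le x_1\le3L$ and $|x_2|<1$, separation of variables gives $\nabla\psi=(0,1)+O(e^{-cL})$, with all derivatives.

Let $\varphi$ be the multivalued potential given by $\nabla\varphi=(\partial_2\psi,-\partial_1\psi)$ and $\varphi(0)=0$. Near the origin,
\[
 \varphi+i\psi=\tfrac12c_L(x_1+ix_2)^2+O(|(x_1,x_2)|^4),\qquad c_L\to c_0.
\]
There, $\varphi$ vanishes exactly on the two diagonals. We have $\psi\le0$ on the diagonal $\{m=0\}$, and $\psi\ge0$ on the other one. The acceleration $(\nabla\varphi\cdot\nabla)\nabla\varphi$ equals $c_L^2(x_1,x_2)$ to first order. We can therefore fix a disk $O$ centered at the origin, independent of $L$, on which these descriptions are valid and
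\begin{equation}\label{eq:accel}
 \partial_e\bigl[e\cdot(\nabla\varphi\cdot\nabla)\nabla\varphi\bigr]\ge c_0^2/2.
\end{equation}
Fix $r_0>0$ so small that the set $C_0:=\{|\varphi|\le r_0,\ |\psi|\le r_0\}\cap O$ is compactly contained in $O$. The rest of $\{|\psi|\le r_0\}$ consists of two strips, one on each side of $\{m=0\}$. The strip in $\{m>0\}$ is a rectangle in the coordinates $(\varphi,\psi)$. It leaves $C_0$ along the positive $x_1$-axis, goes around the square, and returns along the positive $x_2$-axis.

On this strip, put $\sigma:=(\varphi-\varphi_*)/L$, with $\varphi_*$ chosen so that $\{0\le\sigma\le1\}$ lies in the above part of the horizontal channel. Set $\Sigma_\sigma=\Sigma$ and $\chi_\sigma=0$ for $\sigma\notin[0,1]$. We introduce the transverse coordinates
\[
 Y:=(d,0)+\lambda^{-1}(\psi,x_3),
\]
with a fixed $\lambda>0$ so small that $|\psi|<r_0$ and $|x_3|<1$ whenever $Y\in\Sigma_\sigma$. Thus the segment $K$ corresponds to $\psi\ge0$. Define the \emph{junction} and the \emph{tube} by
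\[
 J:=\{x:(x_1,x_2)\in C_0,\ m\ge0,\ Y\in\Sigma\},\qquad
 \cT:=\{x:(x_1,x_2)\text{ in the closed strip},\ Y\in\Sigma_\sigma\}.
\]
They meet along two disks: the entrance $S$ of the tube and its exit $S'$. We identify both with $\Sigma$ through $Y$. Let $\Omega_L$ be the interior of $J\cup\cT\cup RJ\cup R\cT$.

The boundary of $\Omega_L$ is smooth. This is clear where $\nabla\psi\ne0$. On the vertical axis, it holds because $|d|<1$, so the boundary is locally a graph over the horizontal plane. The domain is a handlebody of genus two, and its boundary is covered by charts of a fixed size with bounds independent of $L$.

Define a vector field $V$ by $V=\nabla\varphi$ in $J$ and by
\[
 V=\nu^2\bigl(\partial_\varphi+L^{-1}\nabla_Y\chi_\sigma\cdot\partial_Y\bigr)
 \qquad\text{in }\cT,
\]
using the coordinates $(\varphi,Y)$, and extend it as a reversible field. It is smooth, and equals $\nabla\varphi$ outside the two deformed portions. It is tangent to the boundary, because the flow of $\nabla\chi_\sigma$ transports the sets $\Sigma_\sigma$. It is divergence free, because the volume element is $\lambda^2\nu^{-2}\dd\varphi\dd Y$ and $\chi_\sigma$ is harmonic. Its transit map from $S$ to $S'$ is exactly $g_1$.

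\begin{lemma}\label{lem:harmonic}
There is a reversible harmonic field $u_L$ on $\Omega_L$ with $\|u_L-V\|_{C^2(\overline\Omega_L)}\le CL^{-3/2}$.
\end{lemma}

\begin{proof}
In $\cT$ the Euclidean metric is $\nu^{-2}(\mathrm d\varphi^2+\lambda^2\mathrm dY_1^2)+\lambda^2\mathrm dY_2^2$. The one-form dual to $V$ is therefore
\[
 \mathrm d\bigl(\varphi+\lambda^2L^{-1}\chi\bigr)
 -\lambda^2L^{-2}\partial_\sigma\chi\dd\varphi
 +\lambda^2L^{-1}(\nu^2-1)\partial_{Y_2}\chi\dd Y_2.
\]
Let $w$ be the field dual to the last two terms, extended by zero to $J$ and then as a reversible field. Then $\curl(V-w)=0$. Since $\nu^2-1$ is exponentially small on the support of $\chi$, we have $\|w\|_{C^3}\le CL^{-2}$. The volume of $\Omega_L$ is $O(L)$, so $\|w\|_{L^2}\le CL^{-3/2}$.

The field $u_L:=V-\mathbb Pw$ is reversible and harmonic. Write $\mathbb Pw=w-\nabla\pi$, where $\Delta\pi=\Div w$ and $\partial_n\pi=w\cdot n$. Local Schauder estimates on charts of a fixed size give
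\[
 \|\nabla\pi\|_{C^2}\le C\bigl(\|\nabla\pi\|_{L^2}+\|w\|_{C^3}\bigr).
\]
As $\|\nabla\pi\|_{L^2}\le\|w\|_{L^2}$, the lemma follows.
\end{proof}

\subsection{The dynamics of nearby fields}
The time spent in the junction is unbounded, since $V$ vanishes on the vertical axis. Reversibility nevertheless gives uniform control of every passage through it.

\begin{proposition}\label{prop:dynamics}
Let $L$ be sufficiently large. Let $v$ be a reversible $C^2$ field on $\overline\Omega_L$, tangent to the boundary, that preserves a measure with a continuous positive density and satisfies $\|v-V\|_{C^2}\le L^{-5/4}$. Then:
\begin{enumerate}
\item $U_v\cap\partial\Omega_L=\emptyset$, and every orbit in $U_v$ has diameter at least $L$.
\item The return map to $S$ has a horseshoe whose orbits do not meet $\Pi$.
\item $\overline\Omega_L\setminus U_v$ has measure zero.
\end{enumerate}
\end{proposition}

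\begin{proof}
\step{The tube.}
In $\cT$ we have $v\cdot\nabla\varphi\ge c$, so we can use $\varphi$ as time. The equation for $Y$ becomes
\[
 \frac{\mathrm dY}{\mathrm d\varphi}=L^{-1}\nabla\chi_\sigma(Y)+O(L^{-5/4}),
\]
with the error measured in $C^2$, on an interval of length $O(L)$. By Gronwall's inequality, the transit map $G_v:S\to S'$ is a $C^2$ diffeomorphism with
\begin{equation}\label{eq:transit}
 \|G_v-g_1\|_{C^1}\le CL^{-1/4}.
\end{equation}

\step{The junction.}
Extend $v-V$ from $J\cup RJ$ to a reversible field on the cylinder $O\times(-1,1)$, with comparable $C^2$ norm. On this cylinder we take $V=\nabla\varphi$. The function $e\cdot(v\cdot\nabla)v$ is odd under $R$. By~\eqref{eq:accel}, its derivative in the direction $e$ is at least $c_0^2/4$. Similarly, $v\cdot\nabla Y=(v-V)\cdot\nabla Y$ is odd under $R$ and is $O(L^{-5/4})$ in $C^1$. Along any orbit in $J$, we thus have
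\begin{equation}\label{eq:convex}
 \ddot m\ge\tfrac14c_0^2\,m,\qquad |\dot Y|\le CL^{-5/4}m.
\end{equation}
Since $\dot m$ is bounded, the first inequality gives $\int m\dd t\le C$ on every orbit segment in $J$. By the second,
\begin{equation}\label{eq:drift}
 Y\text{ changes by at most }CL^{-5/4}\text{ along any orbit segment in }J.
\end{equation}

On $J\cap\{Y_1\ge d+\varepsilon\}$, the field $V$ takes $S'$ to $S$ in bounded time, away from $\Pi$, and keeps $Y$ fixed. The corresponding transit map of $v$ is therefore $C^2$, and tends to the identity in $C^1$ as $L\to\infty$. By~(a) and~\eqref{eq:transit}, the return map $P_v$ to $S$ is defined on $N$, and $\|P_v-G\|_{C^1(N)}\le\varepsilon$. Now~(b) proves~(ii).

\step{Admissibility.}
Consider an orbit that leaves $\Pi$ with $\dot m>0$. By~\eqref{eq:convex}, $m$ is increasing and convex while the orbit is in $J$, so the orbit must leave $J$. It can only do so through $S$, and then it traverses $\cT$. Every orbit in $U_v$ contains such a segment, and so has diameter at least $L$.

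Suppose in addition that the orbit lies in $\partial\Omega_L$. Since $Y_1\le d$ on $\Pi$, estimate~\eqref{eq:drift} shows that it reaches $S$ at a point of $\partial\Sigma$ with $Y_1\le d+\varepsilon$. By~(a), \eqref{eq:transit} and~\eqref{eq:drift}, it returns to $S$ at a point of $A$ without meeting $\Pi$. The same holds for all subsequent returns. The orbit never meets $\Pi$ again, so it is not in $U_v$. This proves~(i).

\step{The nonreturning set.}
By Poincar\'e's theorem, almost every point is recurrent in both time directions. Let $x\notin\Pi\cup U_v$ be such a point. If its orbit met $\Pi$, it would cross transversally, and by recurrence it would cross again. So the orbit avoids $\Pi$, and by symmetry we may assume that it lies in $\{m>0\}$.

The orbit cannot stay in $J$ for all times, because $m$ would be a bounded, strictly convex function on $\RR$. Hence it crosses $S$. By recurrence, it does so at a doubly infinite sequence of successive points $Y^j$. By~\eqref{eq:transit} and~\eqref{eq:drift}, we have $|Y^{j+1}-G(Y^j)|\le\varepsilon$. In each passage from $S'$ to $S$, the potential $\varphi$ of the junction goes from $-r_0$ to $r_0$. It vanishes at a point with $m>0$, and there $\psi\ge0$. Using~\eqref{eq:drift} again, we get $\dist(Y^j,K)\le\varepsilon$.

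We can therefore apply~(c). Since $Y^{j+1}=P_v(Y^j)$ whenever $Y^j\in N$, the orbit passes through one of the subsets of $S$ of zero area described in~(b). The union of all such orbits has measure zero, which proves~(iii).
\end{proof}

\subsection{The smooth Euler flows}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
\step{An analytic domain.}
Fix $L$ so large that Proposition~\ref{prop:dynamics} applies and, by Lemma~\ref{lem:harmonic}, $\|u_L-V\|_{C^2}<L^{-5/4}$. Approximate an $R$-invariant defining function of $\Omega_L$ by $R$-invariant polynomials. This gives symmetric domains $\Omega$ with analytic boundary and diffeomorphisms $\Theta:\overline\Omega_L\to\overline\Omega$ that commute with $R$ and are arbitrarily close to the identity in $C^5$.

Push forward the closed one-form dual to $u_L$, and apply the projection $\mathbb P$ of $\Omega$ to its dual field. The result is a reversible harmonic field $u_0$ on $\Omega$. By Schauder estimates, its pullback $\Theta^*u_0$ tends to $u_L$ in $C^2$ as $\Theta$ tends to the identity. We can thus fix $\Omega$ and $\rho>0$ so that $\Theta^*v$ satisfies the hypotheses of Proposition~\ref{prop:dynamics} for every $v\in\cX_2$ with $\|v-u_0\|_2\le\rho$. In particular, all these fields are admissible.

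\step{The solution.}
Let $(u,B)$ be given by Theorem~\ref{thm:general}, and put $Z:=\overline\Omega\setminus U_u$. By Proposition~\ref{prop:dynamics}, this compact invariant set has measure zero and contains $\partial\Omega$ and the suspension of a horseshoe. Together with Theorem~\ref{thm:general}, this gives (i)--(iii).

The regular tori are dense, so they contain streamlines that pass arbitrarily close to the horseshoe. These cross the disk $\Theta(S)$ arbitrarily many times in one period. All crossings have the same orientation, so their number is the intersection number of the streamline with this disk. It depends only on the homology class of the streamline and is locally constant on $U_u$. Since $\{\nabla B\ne0\}\subset U_u$, this proves~(iv).

The return time on the horseshoe is bounded, so the flow has positive topological entropy. This gives Theorem~\ref{thm:main}. Choosing $B\le0$ and setting $b=u$ and $P=-B$ gives Theorem~\ref{thm:mhs}.
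\end{proof}

\begin{remark}
Horseshoes persist under $C^1$-small perturbations and exclude nonconstant analytic first integrals~\cite{Moser73}. Hence the flow in Theorem~\ref{thm:precise} has a $C^1$ neighborhood that contains no analytic solution of~\eqref{eq:euler} with a nonconstant Bernoulli function.
\end{remark}

\end{document}
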